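\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\Large\bf Stable and Renormalizable\\[2mm] Mimetic Ho\v{r}ava Gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2cm}
\begin{center}
{\bf Abstract}
\end{center}
We extend mimetic Ho\v{r}ava gravity by three scalars that are constrained to be harmonic on the slices of constant mimetic field. The model is diffeomorphism invariant and has no additional propagating degrees of freedom. It is free of the long-wavelength instability of the projectable and mimetic models: Minkowski space is a strict local minimum of the energy, long gravitational waves move with the speed of light, and the scalar mode either is massive or has a real speed of sound. Although the new constraint acts instantaneously, we show that the model is renormalizable to all orders. Its marginal couplings have exactly the beta functions of projectable Ho\v{r}ava gravity, so the known asymptotically free trajectories carry over.
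\end{titlepage}

Higher space derivatives can tame the ultraviolet divergences of gravity without producing ghosts, provided that the field equations remain of second order in time \cite{Horava}. This programme has succeeded for the projectable models, in which the lapse does not depend on position. They are renormalizable to all orders \cite{B1,B2}, and in $3+1$ dimensions their one-loop flow contains asymptotically free trajectories \cite{BKS1,BKS2}. Their weak point lies at long wavelengths. The only term with two space derivatives enters the dispersion relations of the tensor and scalar modes with opposite signs, so flat space is unstable as soon as long gravitational waves have a nonzero speed \cite{KA,B1}. A recent search for a static state in which this instability could end had a negative outcome \cite{MRS}. Flat space can be stable in the non-projectable models \cite{BPS}, but these contain an instantaneous interaction which threatens the locality of the counterterms. Their renormalizability was argued for in \cite{BBD2} and is regarded as open in \cite{Blas25}.

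Mimetic gravity \cite{mimetic,Golovnev} contains, besides the metric, a scalar $\phi$ subject to
\begin{equation}
g^{\mu\nu}\partial_{\mu}\phi\,\partial_{\nu}\phi=1. \label{mim}
\end{equation}
Choosing $\phi=t$ turns this condition into $N=1$, so that
\begin{equation}
ds^{2}=dt^{2}-\gamma_{ij}(dx^{i}+N^{i}dt)(dx^{j}+N^{j}dt).
\end{equation}
The tensor $P_{\mu}^{\nu}=\delta_{\mu}^{\nu}-\nabla_{\mu}\phi\nabla^{\nu}\phi$ projects onto the slices $\phi=\mathrm{const}$, and $-\nabla_{i}\nabla_{j}\phi$ is their extrinsic curvature $\kappa_{ij}$. We write $D_{i}$, $\Delta$ and ${}^{3}\!R_{ij}$ for the covariant derivative, Laplacian and Ricci tensor of $\gamma_{ij}$.

Chamseddine, Mukhanov and Russ \cite{CMR} showed that every invariant built from $\kappa_{ij}$, ${}^{3}\!R_{ij}$ and $D_{i}$ can be written as a four-dimensional scalar by means of $\phi$. They thus obtained a covariant Ho\v{r}ava action without new degrees of freedom, which they expected to be renormalizable. (For earlier connections between (\ref{mim}) and the projectable theory see \cite{BPS0,Ram}.) With constant couplings their model has the local dynamics of the projectable one and shares its instability. Russ \cite{Russ} found that sixth-order terms can alleviate the instability in an expanding universe.

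The aim of this letter is to remove the instability of flat space while keeping all the ultraviolet properties. We will construct a diffeomorphism invariant model with three new couplings such that
\begin{itemize}
\item[(i)] it has the same three degrees of freedom as the model of \cite{CMR};
\item[(ii)] Minkowski space is a strict local minimum of the nonlinear energy, long gravitational waves have unit speed, and the scalar mode can be given a mass;
\item[(iii)] it is perturbatively renormalizable to all orders;
\item[(iv)] its marginal couplings run exactly as in the projectable theory.
\end{itemize}
We know of no model in the literature for which stability with relativistic gravitons, renormalizability and asymptotic freedom have been shown together. Several ingredients are borrowed. Three scalars with linear expectation values are the standard tool of Lorentz violating massive gravity \cite{Dubovsky,BS}, and our two-derivative invariants are spatial versions of those of symmetric teleparallel gravity \cite{BHK}. The cancellation of closed instantaneous loops is known from \cite{BBD1}, and the multiscale method is that of \cite{GN,Riv}. The main new step is a power counting that controls the instantaneous lines in all remaining graphs.

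Let $X^{a}$, $a=1,2,3$, be scalar fields, and define
\begin{align}
e_{\mu}^{a}&:=P_{\mu}^{\nu}\partial_{\nu}X^{a}, &
f^{ab}&:=-g^{\mu\nu}e_{\mu}^{a}e_{\nu}^{b}, &
J&:=\sqrt{\det f^{ab}},\\
X_{\mu\nu}^{a}&:=P_{\mu}^{\rho}P_{\nu}^{\sigma}\nabla_{\rho}e_{\sigma}^{a}, &
Q_{\;\mu\nu}^{\rho}&:=f_{ab}\,e^{a\rho}X_{\mu\nu}^{b}, &
Q_{\mu}&:=Q_{\;\rho\mu}^{\rho},
\end{align}
where $f_{ab}$ is the inverse of $f^{ab}$. In the gauge $\phi=t$ these objects contain no time derivatives:
\begin{equation}
X_{ij}^{a}=D_{i}D_{j}X^{a},\qquad
J=\frac{\det\partial_{i}X^{a}}{\sqrt{\gamma}},\qquad
Q_{\;jk}^{i}=-\frac{\partial x^{i}}{\partial X^{a}}D_{j}D_{k}X^{a}.
\end{equation}
If the $X^{a}$ are used as coordinates, then $J=1/\sqrt{\gamma}$ and the $Q_{\;jk}^{i}$ are the Christoffel symbols of $\gamma_{ij}$. Under a constant transformation $X^{a}\rightarrow M_{\;b}^{a}X^{b}$ the tensor $Q$ is invariant, while $J$ is multiplied by $\det M$.

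We will impose $\Delta X^{a}=0$, that is, $\gamma^{jk}Q_{\;jk}^{i}=0$. Three quadratic invariants of $Q$ then remain,
\begin{equation}
I_{1}=Q_{ijk}Q^{ijk},\qquad I_{2}=Q_{ijk}Q^{jik},\qquad I_{3}=Q_{i}Q^{i},
\end{equation}
where Latin indices are moved with $\gamma_{ij}$. The expression of the curvature through the Christoffel symbols gives
\begin{equation}
{}^{3}\!R=I_{2}-D^{i}Q_{i}, \label{RI}
\end{equation}
so only $I_{1}$ and $I_{3}$ are new. The action that we propose is
\begin{align}
S=\frac{1}{16\pi G}\int d^{4}x\sqrt{-g}\,\Big[&\nabla_{\mu}\nabla_{\nu}\phi\nabla^{\mu}\nabla^{\nu}\phi-\lambda(\square\phi)^{2}-\mathcal{V}-\mathcal{U}\nonumber\\
&+\chi\,(g^{\mu\nu}\partial_{\mu}\phi\,\partial_{\nu}\phi-1)+b_{a}\,g^{\mu\nu}X_{\mu\nu}^{a}\Big], \label{S}
\end{align}
with Lagrange multipliers $\chi$ and $b_{a}$, and with
\begin{equation}
\mathcal{U}=-\alpha\,Q_{\rho\mu\nu}Q^{\rho\mu\nu}-\beta\,Q_{\mu}Q^{\mu}+m^{2}(1-J)^{2}
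=\alpha I_{1}+\beta I_{3}+m^{2}(1-J)^{2}.
\end{equation}
Here $\mathcal{V}$ is the covariant form \cite{CMR} of the general parity even potential
\begin{align}
\mathcal{V}={}&2\Lambda-\eta\,{}^{3}\!R+\mu_{1}\,{}^{3}\!R^{2}+\mu_{2}\,{}^{3}\!R_{ij}\,{}^{3}\!R^{ij}
+\nu_{1}\,{}^{3}\!R^{3}+\nu_{2}\,{}^{3}\!R\;{}^{3}\!R_{ij}\,{}^{3}\!R^{ij}\nonumber\\
&+\nu_{3}\,{}^{3}\!R_{j}^{i}\,{}^{3}\!R_{k}^{j}\,{}^{3}\!R_{i}^{k}
+\nu_{4}\,D_{i}{}^{3}\!R\,D^{i}\,{}^{3}\!R+\nu_{5}\,D_{i}{}^{3}\!R_{jk}\,D^{i}\,{}^{3}\!R^{jk}.
\end{align}
All couplings are constants, and as usual $\Lambda$ is tuned so that flat space is a solution. Classically this means $\Lambda=0$. We consider slices $\mathbb{R}^{3}$ with metrics near the flat one, and require $\partial_{i}X^{a}\rightarrow\delta_{i}^{a}$ and $b_{a}\rightarrow0$ at infinity.

In the gauge $\phi=t$ the equation for the lapse only determines $\chi$. The last term in (\ref{S}) becomes, up to the overall factor,
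\begin{equation}
\int dt\,d^{3}x\;\partial_{i}b_{a}\,(\delta^{ij}+u^{ij})\,\partial_{j}X^{a},\qquad
u^{ij}:=\sqrt{\gamma}\,\gamma^{ij}-\delta^{ij}. \label{link}
\end{equation}
Variation of $b_{a}$ gives $\partial_{i}X^{a}=\delta_{i}^{a}-\Pi_{ij}\,(u^{jk}\partial_{k}X^{a})$, where $\Pi_{ij}$ is the operator with Fourier symbol $k_{i}k_{j}/k^{2}$. The solution $X[\gamma]$ is the series
\begin{equation}
\partial X=1-\Pi u+\Pi u\,\Pi u-\dots, \label{chain}
\end{equation}
familiar from the theory of composites \cite{Milton}. It is unique up to constants, which drop out of the action. Variation of $X^{a}$ gives a Poisson equation that fixes $b_{a}$. Neither field therefore has initial data of its own. After their elimination, (\ref{S}) is the projectable action with $N=1$ and with the additional potential
\begin{equation}
W[\gamma]=\int d^{3}x\sqrt{\gamma}\;\mathcal{U}\,\Big|_{X=X[\gamma]},
\end{equation}
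which is invariant under space diffeomorphisms. The phase space and the three momentum constraints are unchanged. This proves (i).

To study stability we use the coordinates $x^{a}=X^{a}$. The harmonic condition is then exactly linear, $\partial_{i}u^{ij}=0$, and the metric is $\gamma_{ij}=\det(1+u)\,(1+u)_{ij}^{-1}$. To first order, in Fourier space,
\begin{equation}
u_{ij}=-\zeta_{ij}+(\delta_{ij}-\Pi_{ij})\psi,\qquad
h_{ij}:=\gamma_{ij}-\delta_{ij}=\zeta_{ij}+(\delta_{ij}+\Pi_{ij})\psi,
\end{equation}
where $\zeta_{ij}$ is transverse and traceless, and $\sqrt{\gamma}=1+2\psi$. The amplitudes $\zeta_{ij}$ and $\psi$ are the usual gauge invariant ones. We have $(\partial_{k}h_{ij})^{2}\rightarrow k^{2}(|\zeta|^{2}+6|\psi|^{2})$ and $(\partial_{j}h_{ij})^{2}\rightarrow4k^{2}|\psi|^{2}$. Hence, under the integral,
\begin{align}
I_{1}&\rightarrow\tfrac{3}{4}(\partial_{k}h_{ij})^{2}-\tfrac{1}{2}(\partial_{j}h_{ij})^{2}\rightarrow k^{2}\left(\tfrac{3}{4}|\zeta|^{2}+\tfrac{5}{2}|\psi|^{2}\right),\nonumber\\
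I_{2}&\rightarrow\tfrac{1}{2}(\partial_{j}h_{ij})^{2}-\tfrac{1}{4}(\partial_{k}h_{ij})^{2}\rightarrow k^{2}\left(-\tfrac{1}{4}|\zeta|^{2}+\tfrac{1}{2}|\psi|^{2}\right),\\
I_{3}&\rightarrow4k^{2}|\psi|^{2},\qquad\quad(1-J)^{2}\rightarrow4|\psi|^{2}.\nonumber
\end{align}
The opposite signs in $I_{2}$ are the origin of the instability. Adding the new terms to the quadratic action of the projectable theory, with the shift eliminated \cite{B1}, we find
\begin{equation}
S_{2}=\frac{1}{16\pi G}\int\frac{dt\,d^{3}k}{(2\pi)^{3}}\left[\frac{|\dot{\zeta}|^{2}-A_{T}|\zeta|^{2}}{4}
+\frac{1}{2}\left(\frac{3\lambda-1}{\lambda-1}|\dot{\psi}|^{2}-A_{S}|\psi|^{2}\right)\right],
\end{equation}
where
\begin{align}
A_{T}&=(\eta+3\alpha)k^{2}+\mu_{2}k^{4}+\nu_{5}k^{6},\\
A_{S}&=8m^{2}+(5\alpha+8\beta-\eta)k^{2}+(8\mu_{1}+3\mu_{2})k^{4}+(8\nu_{4}+3\nu_{5})k^{6}.
\end{align}
The squared frequencies are $A_{T}$ and $\frac{\lambda-1}{3\lambda-1}A_{S}$. From now on we assume $G>0$, $m^{2}\geq0$ and, for some $\epsilon>0$,
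\begin{equation}
\frac{\lambda-1}{3\lambda-1}>0,\qquad A_{T}\geq\epsilon(k^{2}+k^{6}),\qquad A_{S}\geq\epsilon(m^{2}+k^{2}+k^{6}). \label{stab}
\end{equation}
All modes then have positive kinetic energy and real frequencies.

The marginal couplings $G,\lambda,\nu_{1},\dots,\nu_{5}$ are restricted only by the usual conditions: $\lambda>1$ or $\lambda<1/3$, $\nu_{5}>0$ and $8\nu_{4}+3\nu_{5}>0$. Indeed, take $\eta=1$ and $\alpha=\mu_{1}=\mu_{2}=0$, so that long gravitational waves have unit speed. For $m=0$ and $\beta>1/8$ the conditions (\ref{stab}) hold, and the scalar has a real speed of sound. For $\beta=0$ and sufficiently large $m$ they hold as well. In this second case the scalar is massive, and the only massless particles are the two helicities of the graviton.

Stability extends beyond the linear approximation. The Hamiltonian is
\begin{equation}
H=\int d^{3}x\left[\frac{16\pi G}{\sqrt{\gamma}}\left(\pi_{ij}\pi^{ij}-\frac{\lambda}{3\lambda-1}(\pi_{i}^{i})^{2}\right)+\frac{\sqrt{\gamma}}{16\pi G}(\mathcal{V}+\mathcal{U})\right],
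\end{equation}
where $D_{j}\pi^{ij}=0$, and we drop the total derivative (\ref{RI}) from the $\eta$ term. Define $\psi$ exactly by $\sqrt{\gamma}=1+2\psi$ and let $-\zeta$ be the transverse traceless part of $u$. For fields vanishing at infinity put $\Vert u\Vert^{2}=\Vert\partial u\Vert_{2}^{2}+\Vert\partial^{3}u\Vert_{2}^{2}$, where $\Vert\cdot\Vert_{p}$ is the $L^{p}$ norm. We claim that \emph{for sufficiently small $\Vert u\Vert$,}
\begin{equation}
C^{-1}\mathcal{N}^{2}\leq H\leq C\mathcal{N}^{2},\qquad
\mathcal{N}^{2}=\Vert u\Vert^{2}+m^{2}\Vert\psi\Vert_{2}^{2}+\Vert\pi\Vert_{2}^{2}. \label{energy}
\end{equation}
Here and below $C$ denotes positive constants.

Since $(k^{2}+k^{6})^{-1}$ is integrable, $\Vert u\Vert_{\infty}\leq C\Vert u\Vert$. Every derivative term in the potential is a smooth function of $u$ times $\partial^{n_{1}}u\cdots\partial^{n_{l}}u$, with $l\geq2$, $1\leq n_{i}\leq n$, $\sum n_{i}=2n$ and $n=1,2,3$. The H\"{o}lder and Gagliardo--Nirenberg inequalities give
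\begin{equation}
\int d^{3}x\,|\partial^{n_{1}}u|\cdots|\partial^{n_{l}}u|\leq C\Vert u\Vert_{\infty}^{l-2}\Vert\partial^{n}u\Vert_{2}^{2}.
\end{equation}
These terms thus differ from their quadratic parts by $O(\Vert u\Vert^{3})$. The same inequalities give $\Vert\psi-\frac{1}{2}u^{ii}\Vert\leq C\Vert u\Vert^{2}$, and the mass term is exactly $4m^{2}\psi^{2}/(1+2\psi)$. Therefore
\begin{equation}
\int d^{3}x\sqrt{\gamma}\,(\mathcal{V}+\mathcal{U})=\int\frac{d^{3}k}{(2\pi)^{3}}\left(\tfrac{1}{4}A_{T}|\zeta|^{2}+\tfrac{1}{2}A_{S}|\psi|^{2}\right)+O(\Vert u\Vert\mathcal{N}^{2}),
\end{equation}
and by (\ref{stab}) the main term is comparable to $\Vert u\Vert^{2}+m^{2}\Vert\psi\Vert_{2}^{2}$.

For the kinetic energy write $\pi=\pi_{\perp}+\pi_{\parallel}$ with $\pi_{\perp}=(1-\Pi)\pi(1-\Pi)$. The constraint reads $\partial_{j}\pi^{ij}=-Q_{\;jk}^{i}\pi^{jk}$, so Sobolev's inequality yields
\begin{equation}
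\Vert\pi_{\parallel}\Vert_{2}\leq C\Vert Q\pi\Vert_{6/5}\leq C\Vert\partial u\Vert_{3}\Vert\pi\Vert_{2}\leq C\Vert u\Vert\,\Vert\pi\Vert_{2}.
\end{equation}
For each $k$ the matrix $\pi_{\perp}$ has rank at most two, so $|\mathrm{tr}\,\pi_{\perp}|^{2}\leq2|\pi_{\perp}|^{2}$. Moreover, $1-\frac{2\lambda}{3\lambda-1}=\frac{\lambda-1}{3\lambda-1}$ is positive. The kinetic energy is therefore comparable to $\Vert\pi\Vert_{2}^{2}$, which proves (\ref{energy}) and (ii). In particular, a solution that conserves $H$, is continuous in these norms and starts close to flat space stays close to it for as long as it exists.

We now turn to renormalization. The quantum theory is defined in the gauge $\phi=t$. This condition and the constraint $N=1$ have ultralocal Jacobians, which drop out in dimensional regularization. As in \cite{B1,B2}, we rely on a gauge invariant regulator of this kind, pass to Euclidean time $\tau$, and assume that infrared divergences are cut off. Dimensions are counted with $[\partial_{i}]=1$ and $[\partial_{\tau}]=3$. We use two results on the projectable theory.

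(A) There are local gauges for space diffeomorphisms, covariant with respect to a background $\bar{\gamma}_{ij},\bar{N}^{i}$, with the following properties \cite{B1}. All fields have non-negative dimension, namely zero for $h_{ij}$ and the ghost $c^{i}$ and two for the shift. All vertices have dimension at most six. If the lower-derivative terms are treated as vertices, the propagator of two fields of dimensions $d_{1},d_{2}$ is \emph{regular}: it is homogeneous of degree $d_{1}+d_{2}-6$ and smooth away from $\omega=k=0$.

(B) The divergences are removed by renormalizing the couplings and by a local redefinition of the fields that preserves their dimensions \cite{B2}. We denote the bare metric by $\gamma_{B}(\gamma,\bar{\gamma})$.

We also use the identities derived in \cite{B2}, which follow from changes of variables and hold for any invariant action in these gauges. The divergence that remains after subtracting the lower orders is invariant under background gauge transformations. It does not contain the auxiliary field of the gauge fixing. It contains the antighost only in combination with the gravitational BRST sources, whose dimensions are at least three. Finally, it is annihilated by the Slavnov--Taylor operator $\mathcal{Q}$, which maps each BRST source to the corresponding field equation. On functionals of the other fields that do not involve the shift,
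\begin{equation}
\mathcal{Q}=\mathbf{s}+\int\Omega_{ij}\frac{\delta}{\delta\bar{\gamma}_{ij}}, \label{ST}
\end{equation}
where $\mathbf{s}$ is the BRST variation and $\Omega_{ij}$ is an external field of dimension one and ghost number one.

These results do not settle our problem, because the propagator between $\partial X$ and $\partial b$ is the instantaneous kernel $\delta(\tau)\Pi_{ij}(x)$, which is not regular. We give $\partial X$ dimension zero, orient each kernel from its $\partial X$ end to its $\partial b$ end, and distinguish three types of vertices.
\begin{itemize}
\item \emph{Ordinary vertices} contain neither $X$ nor $b$ and have dimension at most six.
\item \emph{Links} have the form $\partial b\,F\,\partial X$ with $F$ of dimension zero, as in (\ref{link}). They have one incoming and at most one outgoing kernel.
\item \emph{Roots} depend on $\partial X$ but not on $b$ and have dimension at most two, as in $\mathcal{U}$. They have any number of outgoing kernels and no incoming one.
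\end{itemize}
A link whose $\partial b$ is an external field is counted as a root of dimension zero. The measure for $X$ and $b$ includes the Jacobian $\det^{3}(\partial_{i}\sqrt{\gamma}\gamma^{ij}\partial_{j})$, so that integration over them simply sets $X=X[\gamma]$. This Jacobian cancels all closed chains of links identically. What remains are the open chains (\ref{chain}). Each of them starts at a root, and all its vertices share the time of that root.

We treat the quadratic parts of all lower-derivative terms, including those of $W$, as insertions. This does not affect the ultraviolet analysis. Each insertion lowers the degree of a propagator by at least two, so after sufficiently many of them the remainder is as smooth in position space as we need. It can then be included in the low-momentum part of the line.

By a smooth partition of unity we split every line into scales $s=0,1,2,\dots$. Scale $s\geq1$ means $(\omega^{2}+k^{6})^{1/6}\sim2^{s}$ for a regular line and $k\sim2^{s}$ for a kernel. The part $s=0$ contains the low momenta and the infrared cutoff. By homogeneity, for every $q$ a regular line and a kernel of scale $s$ are bounded, respectively, by
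\begin{equation}
\frac{C\,2^{sd}}{(1+2^{s}|x|+2^{3s}|\tau|)^{q}},\qquad\quad\frac{C\,2^{sd}\,\delta(\tau)}{(1+2^{s}|x|)^{q}}. \label{lines}
\end{equation}
For a regular line $d$ is the total dimension of its two ends, including derivatives. For a kernel $d$ is three plus the number of derivatives acting on it.

Fix a connected graph with smooth external fields, and assign a scale to each line. A \emph{cluster} at level $s$ is a connected component $\Gamma$ of the subgraph formed by the lines of scale at least $s$. Let $\Gamma$ contain $v$ ordinary vertices, $w$ links and $r$ roots. Let $p$ be the number of its links whose incoming kernel does not belong to $\Gamma$, and let $E\geq0$ be the total dimension of all its other external legs. Since chains are open, $r=p=0$ implies $w=0$. We claim that \emph{the amplitude is bounded by $C\prod_{s\geq1}\prod_{\Gamma}2^{\mathcal{D}(\Gamma)}$, where the second product runs over the clusters at level $s$ and}
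\begin{equation}
\mathcal{D}=\begin{cases}
6-E, & r=p=0,\\
3-3p-E, & r=0,\ p\geq1,\\
6-4r-3p-E, & r\geq1.
\end{cases} \label{deg}
\end{equation}

To prove this, write each power $2^{s}$ as one factor of $2$ for each level $1,\dots,s$, and split the decay in (\ref{lines}) into one factor for space and two for time. By a maximal tree we mean a spanning tree built by using lines in order of decreasing scale. It restricts to a spanning tree of every cluster. There are four contributions to $\mathcal{D}(\Gamma)$.

First, the prefactors in (\ref{lines}) contribute at most $6v+2r+3(w-p)-E$.

Second, we integrate the space positions along a maximal tree. Each tree line gives $2^{-3s}$, and the contribution is $-3(v+w+r-1)$.

Third, the delta functions remove the times of the links. Holding the times of the roots fixed, we integrate over the times of the ordinary vertices. For this we use a maximal tree of the graph in which all roots and links are merged into one vertex. The contribution is $-3v$ if $w+r>0$, and $-3(v-1)$ otherwise.

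Fourth, two roots in the same cluster at level $s$ are joined by a path of lines of scale at least $s$. The unused decay along this path bounds their time difference by a rapidly decreasing function of $2^{3s}(\tau-\tau')$. Integration along a maximal tree on the set of roots contributes $-3(r-1)$ if $r\geq1$.

The sum of the four contributions is (\ref{deg}). If a root has dimension zero instead of two, $\mathcal{D}$ is lower by two. The instantaneous interaction shows itself in the term $-3p$, which would be $-6p$ for regular lines: a soft kernel forces two distant regions to have the same time. The low dimension of the roots makes up for this loss. In fact $\mathcal{D}\leq-1$ except in the three cases
\begin{equation}
(r,p)=(0,0),\ E\leq6;\qquad(r,p)=(0,1),\ E=0;\qquad(r,p)=(1,0),\ E\leq2. \label{cases}
\end{equation}

In each of these cases we subtract the Taylor expansion of the external legs, through total dimension $\mathcal{D}$, about one vertex of $\Gamma$. In the first case the cluster has no kernels attached, and any vertex will do. In the other two cases, following the kernels backwards from any link of $\Gamma$ leads to one and the same vertex. It is the root, or else the only link whose incoming kernel lies outside $\Gamma$, and we expand about it. All kernels that enter or leave $\Gamma$ are attached at the time of this vertex. The expansion therefore acts on them only with space derivatives and leaves their delta functions untouched.

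Let $s$ be the lowest scale inside $\Gamma$ and $s'<s$ the highest scale of its external legs. By (\ref{lines}), the cluster has size $2^{-s}$ in space and $2^{-3s}$ in time. Each unit of dimension in the expansion thus gives a factor $2^{s'-s}$, and the remainder gains $2^{-(\mathcal{D}+1)(s-s')}$. This replaces $\mathcal{D}$ by $-1$ at all levels at which $\Gamma$ is a cluster. Two clusters are either nested or disjoint, so the subtractions do not overlap. Every level up to the highest scale of the graph now supplies at least a factor $1/2$, and the sum over scales converges.

The subtracted terms are local. In the three cases (\ref{cases}) they are ordinary vertices, links and roots, respectively, and their sums over scales are the counterterms. As always in multiscale renormalization \cite{GN,Riv}, the part of a counterterm whose internal scales do not exceed the scale $s$ of its legs is left unpaired. It is a vertex of the same type, with a coefficient bounded by a power of $s$ times $2^{s}$ for each unit of dimension that it lacks. Such vertices obey (\ref{deg}) up to powers of $s$ and do not spoil convergence.

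We conclude that \emph{at every order the divergence left after the subtraction of subdivergences is a sum of three local terms}. The ordinary term comes from graphs without roots or links, and so it coincides with that of the projectable theory. The link term is independent of $\alpha$, $\beta$ and $m^{2}$. The root term is linear in these couplings, and its dimension is at most two for $\alpha$ and $\beta$, and zero for $m^{2}$.

It remains to show that these terms can be absorbed in (\ref{S}). We argue by induction on the number of loops $L$. Suppose that the theory has been made finite through $L-1$ loops by a bare action with three parts: the bare projectable action, a multiple of (\ref{link}) built from $\gamma_{B}$, and a sum of roots which for $X=X[\gamma_{B}]$ equals a covariant local functional of $\gamma_{B}$ and $X$. The ordinary divergence at $L$ loops is removed by (B). We make the accompanying field redefinition in the links and roots as well, which does not change their type.

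To find the remaining link divergence we may set $\alpha=\beta=m=0$. We add the BRST source terms $K_{a}c^{i}\partial_{i}X^{a}$ and $\bar{K}^{a}c^{i}\partial_{i}b_{a}$. The first is a root of dimension zero, and the second acts as a link that ends a chain, so (\ref{deg}) applies. A divergent cluster contains a single chain, and the divergence has the form
\begin{equation}
\int\left(\partial_{i}b_{a}F^{ij}\partial_{j}X^{a}+K_{a}Y^{i}\partial_{i}X^{a}+\bar{K}^{a}\bar{Y}^{i}\partial_{i}b_{a}+K_{a}\bar{K}^{a}Z\right).
\end{equation}
The coefficients are functions of $\gamma$, $\bar{\gamma}$ and $c$ without derivatives, of degree $0,1,1,2$ in $c$. They cannot contain $\Omega$, whose dimension is positive. The terms proportional to $\Omega$ in the Slavnov--Taylor identity then show that they do not depend on $\bar{\gamma}$. Background covariance leaves
\begin{equation}
F^{ij}=z\sqrt{\gamma}\,\gamma^{ij},\qquad Y^{i}=yc^{i},\qquad\bar{Y}^{i}=\bar{y}c^{i},\qquad Z\propto\gamma_{ij}c^{i}c^{j}=0,
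\end{equation}
with constants $z,y,\bar{y}$. The terms with two ghosts in the identity are multiples of $yK_{a}c^{j}\partial_{j}c^{i}\partial_{i}X^{a}$ and $\bar{y}\bar{K}^{a}c^{j}\partial_{j}c^{i}\partial_{i}b_{a}$, so $y=\bar{y}=0$. The link divergence is thus removed by rescaling $b_{a}$.

For the root divergence we set $K=\bar{K}=0$. This divergence has dimension at most two. It cannot contain the shift, which has dimension two and is odd under time reversal. Nor can it contain $c$ or $\Omega$, whose ghost number could be compensated only by objects of dimension three or more. It is therefore a local functional $\mathcal{F}[\gamma,\bar{\gamma},X]$.

Now integrate out $b$ and $X$. By the induction hypothesis the result is the bare projectable action plus an invariant functional of $\gamma_{B}$, so its effective action obeys the Slavnov--Taylor identity. This effective action is the stationary value of the full one with respect to $X$ and $b$. Its $L$-loop divergence is therefore $\mathcal{F}[\gamma,\bar{\gamma},X[\gamma]]$. By (\ref{ST}) it is independent of $\bar{\gamma}$, whence
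\begin{equation}
\mathcal{F}[\gamma,\bar{\gamma},X[\gamma]]=\mathcal{F}[\gamma,\gamma,X[\gamma]].
\end{equation}
The counterterm $-\mathcal{F}[\gamma_{B},\bar{\gamma},X]$ is a root and removes the divergence. On the constraint it equals $-\mathcal{F}[\gamma_{B},\gamma_{B},X]$, which is local and, by background invariance, covariant. This completes the induction.

Finally, we determine which covariant roots can occur. A chain carries the index $a$ unchanged from the root to an external factor $\partial X^{a}$, and its kernels do not depend on $X$. Under $X\rightarrow MX$ each counterterm thus transforms like the root that produced it. In $m^{2}\sqrt{\gamma}(1-2J+J^{2})$ the middle term is a total derivative. The last term produces a scalar of dimension zero that is multiplied by $(\det M)^{2}$, and this must be a multiple of $J^{2}$. The roots $I_{1}$ and $I_{3}$ produce invariant scalars of dimension at most two. In the coordinates $X^{a}$ such scalars are contractions of $\gamma_{ij}$, $Q$ and $DQ$. Up to total derivatives and the harmonic condition, they are $1$, $I_{1}$, $I_{2}$ and $I_{3}$. In view of (\ref{RI}), all root divergences are absorbed in $\Lambda$, $\eta$, $\alpha$, $\beta$ and $m^{2}$. This proves (iii).

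The same argument shows that each of the subfamilies $m=0$ and $\alpha=\beta=0$ is closed under renormalization. The second one has a single new coupling. No mass counterterm arises for the tensor modes. In harmonic coordinates the terms without derivatives depend only on $\sqrt{\gamma}$, and once their first derivative at $\gamma=1$ is tuned to zero by the choice of $\Lambda$, their quadratic part involves only $\psi$.

Terms of dimension four or six receive counterterms only from graphs without roots or links. In minimal subtraction the beta functions of $G$, $\lambda$, $\nu_{1},\dots,\nu_{5}$, and also of $\mu_{1}$ and $\mu_{2}$, are therefore those of the projectable theory to all orders. This proves (iv). In particular, the one-loop trajectories found in \cite{BKS2}, which run from an asymptotically free fixed point to $\lambda\rightarrow1^{+}$, are also trajectories of (\ref{S}). They lie in the domain $\lambda>1$, $\nu_{5}>0$, $8\nu_{4}+3\nu_{5}>0$, where we have seen that the lower-derivative couplings can be chosen to satisfy (\ref{stab}).

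We end with the limits of these results. They concern slices $\mathbb{R}^{3}$ near flat space, and the quantum statements are perturbative. For $m=0$ the new terms are quadratic in $Q$, so every solution of the model of \cite{CMR} with the potential $\mathcal{V}$ and flat slices, such as a flat Friedmann or Kasner universe, remains a solution. For $m>0$ the cosmology changes. If in addition $\lambda>1$, a strictly homogeneous change of volume grows exponentially, much as in the Einstein static universe; such a perturbation is excluded by our boundary conditions and is not covered by (\ref{energy}). We also do not claim that General Relativity is recovered at low energies. The model has no local Hamiltonian constraint, and its scalar sector differs from Einstein's even for $\lambda\rightarrow1$. Whether matter can be coupled to it so as to reproduce Newton's law, while respecting the power counting (\ref{deg}), is the natural next question.

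\end{document}
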